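\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[headings]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ini}{in}
\newcommand{\free}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\lt}{\mathfrak{t}}

\title{First integrals of loxodromic automorphisms of free groups}
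\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Phi$ be an automorphism of a free group of rank $n\geq4$ whose characteristic polynomial on homology has doubly transitive Galois group. Such automorphisms are generic, and they are loxodromic on the cyclic splitting complex. We show that, for every connected reductive group $G$, the map induced by $\Phi$ on $G^n$ preserves no hypersurface and has Zariski dense orbits. For every compact connected Lie group $U$, the map induced on $U^n$ has no non-constant real-analytic first integral. These statements fail in rank three, even for atoroidal fully irreducible automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

A pseudo-Anosov mapping class is recognized by the absence of periodic curves, or equivalently by its loxodromic action on the curve complex. For the outer automorphism group of a free group $\free$ of rank $n$, there are three commonly used substitutes for the curve complex. The loxodromic elements of the free factor complex were determined by Bestvina and Feighn \cite{BF}, those of the free splitting complex by Handel and Mosher \cite{HM}, and those of the cyclic splitting complex by Gupta and Wigglesworth \cite{GW}, who also showed that the latter have virtually cyclic centralizers. These results describe when an automorphism preserves no combinatorial structure on $\free$. In this paper we ask when it preserves no algebraic or analytic structure on the representations of $\free$.

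Given a group $G$, an automorphism $\Phi\in\Aut(\free)$ acts on $\Hom(\free,G)=G^n$ by
\[
f(\rho)=\rho\circ\Phi .
\]
When $G$ is a complex reductive group, $f$ descends to the character variety $X=G^n/\!/G$, where it depends only on the outer class of $\Phi$. A \emph{first integral} is a function $P$ with $P\circ f=P$. An invariant conjugacy class in $\free$ supplies one, namely its trace. It is natural to expect that an automorphism which preserves nothing in $\free$ has only constant first integrals. This expectation is false in rank three (Example~\ref{ex:three}). We prove it for generic automorphisms in every higher rank, for all $G$ at once.

Let $M\in\GL_n(\Z)$ be the matrix of $\Phi$ on homology. We call $\Phi$ \emph{non-resonant} if the characteristic polynomial of $M$ is irreducible over $\Q$ and its roots $\lambda_1,\dots,\lambda_n$ satisfy no relation
\begin{equation}\label{eq:res}
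\lambda_1^{a}\lambda_2^{b_2}\cdots\lambda_n^{b_n}=1,
\qquad a\geq1,\quad b_j\geq0,\quad b_2+\dots+b_n\leq 2a,
\end{equation}
with integer exponents. Since $\det M=\pm1$, this forces $n\geq 4$. It holds whenever $n\geq4$ and the Galois group of the polynomial is doubly transitive; in that case $\Phi$ is also loxodromic on all three complexes. If $n\geq5$ is prime, irreducibility alone implies non-resonance. See \S\ref{sec:nonres} for these facts.

\begin{theorem}\label{thm:alg}
Let $\Phi$ be non-resonant and let $G$ be a connected complex reductive group.
\begin{enumerate}
\item No hypersurface of $G^n$ or of $X$ is invariant under a non-zero power of $f$, and every rational first integral is constant.
\item There is $\nu>1$ such that, for every non-constant regular function $P$ on $G^n$, there is $c>0$ with $\deg(P\circ f^k)\geq c\,\nu^{|k|}$ for all $k\in\Z$.
\end{enumerate}
\end{theorem}

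The second statement extends the exponential growth of conjugacy classes under an atoroidal automorphism \cite{Brinkmann} from traces to arbitrary polynomials, for which cancellation is no longer controlled by train tracks. The next theorem removes the assumption that the function is algebraic.

\begin{theorem}\label{thm:analytic}
Let $\Phi$ be non-resonant and let $U$ be a compact connected Lie group. A real-analytic function on $U^n$ whose iterates under $f$ span a finite-dimensional space is constant. In particular, $f$ has no non-constant real-analytic first integral or eigenfunction. The same holds for holomorphic functions on $G^n$, with $G$ as in Theorem~\ref{thm:alg}.
\end{theorem}

The Zariski dense orbit conjecture \cite{MS} predicts that a dominant self-map of a variety over an algebraically closed field of characteristic zero has either a non-constant rational first integral or a dense orbit. It is known over uncountable fields \cite{AC}. For our maps we prove it over every such field except $\Qbar$.

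\begin{theorem}\label{thm:dense}
Let $\Phi$ be non-resonant, let $K\neq\Qbar$ be an algebraically closed field of characteristic zero, and let $G$ be a connected reductive group over $K$. Then some point of $G(K)^n$ has Zariski dense forward orbit. If $U$ is a compact connected Lie group, then almost every point of $U^n$ has Zariski dense forward orbit.
\end{theorem}

For instance, if $n\geq4$, all three theorems apply to the recurrence $g_{k+n}=g_kg_{k+1}$ (Example~\ref{ex:fib}). The hypothesis depends only on $M$, so known results on characteristic polynomials give the following.

\begin{cor}\label{cor:generic}
Let $n\geq4$.
\begin{enumerate}
\item Let $S$ be a finite symmetric generating set, containing the identity, of the preimage of $\SL_n(\Z)$ in $\Aut(\free)$. Outside an event of probability exponentially small in $k$, a product of $k$ independent uniform elements of $S$ is non-resonant, and so satisfies Theorems~\ref{thm:alg}--\ref{thm:dense}.
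\item Every subgroup of $\Aut(\free)$ whose image in $\GL_n(\Z)$ contains a finitely generated Zariski dense subgroup of $\SL_n(\Z)$ contains a non-resonant element.
\end{enumerate}
\end{cor}

The proofs take place near the representations with image in a maximal torus. In Section~\ref{sec:lin} we linearize $f$ along this locus. The leading term of a first integral is a polynomial of some degree $d$ on the normal bundle, and a Fourier argument shows that its coefficients are algebraic even if the first integral is only smooth. Section~\ref{sec:key} contains the main step. We arrange that the polynomial is invariant under adding coboundaries, which forces it to vanish to order at least $d/2$ at the trivial representation. Restricting it to an eigendirection of $M$ then produces a relation \eqref{eq:res}. Theorems~\ref{thm:alg} and~\ref{thm:analytic} follow in Section~\ref{sec:integrals}. Section~\ref{sec:examples} gives examples, and Section~\ref{sec:dense} proves Theorem~\ref{thm:dense} and records a consequence for centralizers.

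The action of the whole group $\Aut(\free)$ on $U^n$ is well understood when $n\geq3$. Goldman \cite{Goldman} proved ergodicity on the $\mathrm{SU}(2)$ character variety, and Gelander \cite{Gelander} proved it on $U^n$ for every $U$. Orbit closures and invariant measures were classified by Cantat, Dupont and Martin-Baillon \cite{CDM} for large $n$, and by Avni and Gelander \cite{AG} for all $n\geq3$. Much less is known about a single element; for mapping classes, see Goldman's survey \cite{GoldmanSurvey} and Brown's work on the punctured torus \cite{Brown}. Testing a first integral against the linearization along an invariant subvariety is the classical method of Poincar\'e and Ziglin \cite{Ziglin}, developed for maps by Casale and Roques \cite{CR}. Homological criteria of the kind used here go back to Casson and Bleiler \cite{CB}, and were applied to generic automorphisms by Rivin \cite{Rivin}. As far as we know, the vanishing estimate and its use in Section~\ref{sec:key} are new.

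Theorems~\ref{thm:alg}--\ref{thm:dense} are algebraic and analytic forms of ergodicity. We do not prove ergodicity itself, or the existence of dense orbits over $\Qbar$. Nor do we classify the loxodromic elements that have first integrals: the method says nothing about elements acting trivially on homology. This leaves the following question.

\begin{question}
Let $n\geq4$. Can an atoroidal fully irreducible automorphism have a non-constant rational first integral on the $\SL_2(\C)$ character variety?
\end{question}

\section{Preliminaries}

Fix a basis $x_1,\dots,x_n$ of $\free$. The entry $M_{ij}$ is the exponent sum of $x_j$ in $\Phi(x_i)$. Hypersurfaces are non-empty and may be reducible. Degrees of regular functions on $G^n$ are measured in the matrix entries of a fixed embedding $G\subset\SL_m(\C)$. Eigenfunctions and eigenvectors are non-zero.

\subsection{Non-resonant automorphisms}\label{sec:nonres}
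The roots of an irreducible polynomial are Galois conjugate, so non-resonance does not depend on which root is called $\lambda_1$. It passes from $\Phi$ to $\Phi^{-1}$.

\begin{lemma}\label{lem:M}
If $\Phi$ is non-resonant, then $M$ is diagonalizable and has no eigenvalue of modulus one. The coordinates of any eigenvector $e\in\C^n$ of $M$ are linearly independent over $\Q$.
\end{lemma}

\begin{proof}
An irreducible polynomial over $\Q$ has distinct roots. If $|\lambda_1|=1$, then $\lambda_1\overline{\lambda_1}=1$ is a relation \eqref{eq:res}. The rational row vectors annihilating $e$ form a proper $M$-invariant subspace, which is zero by irreducibility.
\end{proof}

\begin{lemma}\label{lem:criteria}
Suppose that the characteristic polynomial of $M$ is irreducible, with Galois group $\Gamma$.
\begin{enumerate}
\item If $n\geq4$ and $\Gamma$ is doubly transitive, then $\Phi$ is non-resonant.
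\item If $n\geq5$ is prime, then $\Phi$ is non-resonant.
\item If $n\geq3$ and $\Gamma$ is doubly transitive, then $\Phi$ is fully irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
In none of these cases is $\lambda_1$ a root of unity, since a cyclotomic polynomial of degree at least three has even degree and abelian Galois group.

For (1), suppose that \eqref{eq:res} holds and put $b=\sum b_j$. Multiply the images of the relation under the stabilizer $\Gamma_1$ of $\lambda_1$, which is transitive on the other roots. Since $\lambda_2\cdots\lambda_n=\pm\lambda_1^{-1}$, we obtain
\[
\lambda_1^{|\Gamma_1|(a-b/(n-1))}=\pm1 .
\]
The exponent is positive because $b\leq2a$ and $n\geq4$. This is a contradiction.

For (2), the exponent vectors of the multiplicative relations among the roots span a $\Gamma$-invariant subspace of $\Q^n$ containing $(1,\dots,1)$. The group $\Gamma$ contains an $n$-cycle, which acts irreducibly on the quotient of $\Q^n$ by this vector. The exponent vector in \eqref{eq:res} is not constant, so such a relation would make the subspace all of $\Q^n$. Then $\lambda_1$ would be a root of unity.

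For (3), suppose $\lambda_i^k=\lambda_j^k$ with $i\neq j$ and $k\geq1$. By double transitivity all the $k$-th powers agree, so $\lambda_1^{kn}=\pm1$, which is impossible. Hence every $M^k$ has irreducible characteristic polynomial, and no non-trivial proper free factor has a periodic conjugacy class.
\end{proof}

Fully irreducible automorphisms are loxodromic on the free factor complex \cite{BF}. They are therefore loxodromic on the two splitting complexes, which map to it by coarsely equivariant, coarsely Lipschitz maps.

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
For a symmetric random walk on $\SL_n(\Z)$ whose finite support generates and contains the identity, the probability that the characteristic polynomial at time $k$ has Galois group other than $S_n$ decays exponentially \cite{Rivin,JKZ}. Every finitely generated Zariski dense subgroup of $\SL_n(\Z)$ contains an element with Galois group $S_n$ \cite{PR}. Apply Lemma~\ref{lem:criteria}(1).
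\end{proof}

\subsection{Fox derivatives}
Let $z\in\Hom(\free,\C^*)=(\C^*)^n$. A $z$-\emph{cocycle} is a map $c\colon\free\to\C$ with $c(uw)=c(u)+z(u)c(w)$. It is determined by the vector $v=(c(x_i))_i$, which is arbitrary. The map $c\circ\Phi$ is a $(z\circ\Phi)$-cocycle, with vector $J(z)v$, where $J$ is the abelianized Fox Jacobian of $\Phi$. The entries of $J$ are Laurent polynomials over $\Z$, and $J(1)=M$. Applying the same construction to $\Phi^{-1}$ shows that $J^{-1}$ also has Laurent polynomial entries.

Put $y(z)=(z(x_i)-1)_i$. This is the vector of the coboundary $w\mapsto z(w)-1$, so
\begin{equation}\label{eq:fox}
J(z)\,y(z)=y(z\circ\Phi).
\end{equation}

\subsection{Divisors and units}
A connected linear algebraic group has finite Picard group, and its invertible regular functions are the scalar multiples of characters \cite{KKLV,KKV}. The next lemma will therefore apply to $G^n$, and to the product of a torus with an affine space.

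\begin{lemma}\label{lem:divisor}
Let $g$ be an automorphism of a smooth irreducible complex affine variety $Y$ with finite Picard group. Suppose that $\mathcal O(Y)^*/\C^*$ is a lattice on which $g^*$ does not have the eigenvalue $1$, and that every regular eigenfunction of $g$ is constant. Then no non-zero power of $g$ preserves a hypersurface, and every rational first integral of $g$ is constant.
\end{lemma}

\begin{proof}
Taking the union of the iterates of a periodic hypersurface, we obtain a hypersurface $D$ with $g(D)=D$. Some positive multiple of $D$ is the divisor of a regular function $P$, and $P\circ g=\theta P$ for a unit $\theta$. As $1-g^*$ has finite cokernel on the lattice, there are $r\geq1$, a unit $\eta$ and a scalar $c$ with $\theta^r=c\,\eta/(\eta\circ g)$. Then $P^r\eta$ is an eigenfunction vanishing on $D$, a contradiction.

The zeros and poles of a non-zero rational first integral would form an invariant hypersurface, so it is a unit. Its class in the lattice is fixed by $g^*$, so it is constant.
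\end{proof}

\subsection{Dense orbits of skew products}
We use two known cases of the dense orbit conjecture, only in Section~\ref{sec:dense}. Both are stated here over $\Qbar$.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item \textup{(Ghioca--Satriano \cite{GS})} A dominant regular self-map of an algebraic torus has a non-constant rational first integral or a $\Qbar$-point with Zariski dense forward orbit.
\item \textup{(Ghioca--Xie \cite{GX})} Let $g$ be a dominant self-map of a variety $Y$ having a $\Qbar$-point with Zariski dense forward orbit, and let $B\colon Y\to\GL_m$ be a morphism. Then the map $(x,v)\mapsto(g(x),B(x)v)$ of $Y\times\mathbb A^m$ has a non-constant rational first integral or a $\Qbar$-point with Zariski dense forward orbit.
\end{enumerate}
\end{theorem}

\section{Linearizing along the abelian representations}\label{sec:lin}

In Sections~\ref{sec:lin}--\ref{sec:integrals}, $\Phi$ is non-resonant and $G$ is a connected complex reductive group. Fix a maximal compact subgroup $U<G$ and a maximal torus $T<G$ such that $T\cap U$ is a maximal torus of $U$. Let $\lt$ be the Lie algebra of $T$ and $\Delta$ the set of roots, and choose root vectors $E_\alpha$.

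The torus $\TT=\Hom(\free,T)=T^n$ is invariant under $f$. Its identity element, the trivial representation, is denoted $1$. On the Lie algebra $\C^n\otimes\lt$ of $\TT$, the map $f$ acts by $M\otimes\mathrm{id}$. Let $\Lambda$ be the character lattice of $\TT$ and let $L=f^*$ act on it. The map $L$ is diagonalizable over $\C$, with eigenvalues among the $\lambda_i$.

\subsection{The normal bundle}
A curve $\gamma$ in $G^n$ with $\gamma(0)=\chi\in\TT$ can be written
\[
\gamma(t)(w)=\bigl(1+t\,c(w)+O(t^2)\bigr)\chi(w),\qquad w\in\free,
\]
where $c$ takes values in the Lie algebra of $G$. The coefficient of $E_\alpha$ in $c$ is an $(\alpha\circ\chi)$-cocycle; let $v_\alpha\in\C^n$ be its vector. The curve is tangent to $\TT$ exactly when all $v_\alpha$ vanish, and we call $v=(v_\alpha)_\alpha$ its \emph{normal velocity}. Thus the normal bundle of $\TT$ is
\[
N=\TT\times\prod_{\alpha\in\Delta}\C^n .
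\]
Since $f\circ\gamma$ has cocycle $c\circ\Phi$, the map induced by $f$ on $N$ is
\begin{equation}\label{eq:fN}
f_N(\chi,v)=\Bigl(f(\chi),\ \bigl(J(\alpha\circ\chi)\,v_\alpha\bigr)_\alpha\Bigr).
\end{equation}

Let $A=\C[\Lambda][v_{\alpha,i}]$ be the ring of regular functions on $N$, and let $\sigma(s)=s\circ f_N$. This automorphism of $A$ preserves the subring $A_\Q=\Q[\Lambda][v_{\alpha,i}]$. It also preserves the \emph{multidegree} $(d_\alpha)_\alpha$, where $d_\alpha$ is the degree in $v_\alpha$. We write $A_d$ for the elements that are homogeneous of total degree $d=\sum d_\alpha$ in $v$.

\subsection{Initial forms}
Let $I$ be the ideal of $\TT$ in $\mathcal O(G^n)$. Both varieties are smooth, so $I^d/I^{d+1}=A_d$. A non-zero regular function $P$ lies in $I^d\setminus I^{d+1}$ for a unique $d\geq0$, its \emph{order}. Its class $\ini(P)\in A_d\setminus\{0\}$ is its \emph{initial form}. For any curve $\gamma$ through $\chi\in\TT$ with normal velocity $v$,
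\begin{equation}\label{eq:curve}
P(\gamma(t))=t^d\,\ini(P)(\chi,v)+O(t^{d+1}).
\end{equation}
Since $f$ is an automorphism preserving $\TT$, we have
\begin{equation}\label{eq:natural}
\ini(P\circ f)=\sigma(\ini(P)).
\end{equation}

The same construction applies to a smooth function $P\colon U^n\to\C$ along the compact torus $\TT_c=\TT\cap U^n$. The complexified normal bundle of $\TT_c$ in $U^n$ is the restriction of $N$. So either $P$ is \emph{flat} along $\TT_c$, meaning that its Taylor series vanishes at every point of $\TT_c$, or it has a non-zero initial form in
\[
A_d^\infty=C^\infty(\TT_c)\otimes\C[v_{\alpha,i}]_d
\]
for some $d$. The formula \eqref{eq:fN} defines $\sigma$ on $A_d^\infty$, and \eqref{eq:natural} still holds.

\subsection{Frequencies}
Fix $d$. We regard $s\in A_d^\infty$ as a function on $\TT_c$ with values in the finite-dimensional space $\C[v_{\alpha,i}]_d$, and denote its Fourier coefficients by $\widehat s(\xi)$, $\xi\in\Lambda$. The \emph{frequencies} of $s$ are the $\xi$ with $\widehat s(\xi)\neq0$. The space $A_d$ consists of the elements with finitely many frequencies.

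By Lemma~\ref{lem:M}, there is an $L$-invariant splitting $\Lambda\otimes\mathbb R=E^+\oplus E^-$, together with norms on the summands and $\mu>1$, such that $|L^{\pm1}x|\geq\mu|x|$ on $E^\pm$. Write $\xi=\xi^++\xi^-$, and put $|\xi|=\max(|\xi^+|,|\xi^-|)$ and $\nu=(1+\mu)/2$.

\begin{lemma}\label{lem:freq}
There are $C,R>0$, depending on $d$, with the following properties for all $s\in A_d^\infty$.
\begin{enumerate}
\item Every frequency of $\sigma s$ lies within $R$ of $L\xi$ for some frequency $\xi$ of $s$.
\item Fix a sign, and suppose $|\xi^\pm|\geq R_0:=2R/(\mu-1)$. For every $k\geq0$ there is $\xi_k\in\Lambda$ with
\[
|\xi_k^\pm|\geq\nu^kR_0
\qquad\text{and}\qquad
\bigl\|\widehat{\sigma^{\pm k}s}(\xi_k)\bigr\|\geq C^{-k}\|\widehat s(\xi)\| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:fN}, $\sigma s=B\cdot(s\circ f)$, where $B$ and $B^{-1}$ are matrices of Laurent polynomials on $\TT$. The Fourier coefficient of $s\circ f$ at $L\xi$ is $\widehat s(\xi)$. This gives (1), provided $R$ bounds the frequencies of $B$.

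From $s\circ f=B^{-1}\sigma s$ we get
\[
\widehat s(\xi)=\sum_\eta\widehat{B^{-1}}(\eta)\,\widehat{\sigma s}(L\xi-\eta),
\]
a finite sum. Hence, for suitable $C$ and $R$, some $\xi_1$ within $R$ of $L\xi$ satisfies $\|\widehat{\sigma s}(\xi_1)\|\geq C^{-1}\|\widehat s(\xi)\|$. If $|\xi^+|\geq R_0$, then $|\xi_1^+|\geq\mu|\xi^+|-R\geq\nu|\xi^+|$. Iterating proves (2) for the plus sign. For the minus sign, apply the same argument to $\Phi^{-1}$ and enlarge the constants.
\end{proof}

\begin{lemma}\label{lem:smooth}
Every eigenvector of $\sigma$ in $A_d^\infty$ belongs to $A_d$.
\end{lemma}

\begin{proof}
Let $\sigma s=cs$; note that $c\neq0$. If $|\xi|\geq R_0$, then Lemma~\ref{lem:freq}(2), with the appropriate sign, gives
\[
\|\widehat s(\xi)\|\leq C^k|c|^{\pm k}\,\|\widehat s(\xi_k)\|,
\qquad |\xi_k|\geq\nu^kR_0 .
\]
As $s$ is smooth, $\|\widehat s(\xi_k)\|=O(\nu^{-pk})$ for every $p$. Taking $p$ large and letting $k\to\infty$ shows $\widehat s(\xi)=0$. Only finitely many frequencies remain.
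\end{proof}

\section{The linearization has no eigenfunctions}\label{sec:key}

This section is devoted to the following statement.

\begin{proposition}\label{prop:key}
Every eigenvector of $\sigma$ in $A$ is constant.
\end{proposition}

We begin with the eigenvectors that do not involve $v$.

\begin{lemma}\label{lem:zero}
Every eigenvector of $\sigma$ in $A_0$ is constant.
\end{lemma}

\begin{proof}
Its frequencies form a finite $L$-invariant set. No eigenvalue of $L$ is a root of unity, so this set is $\{0\}$.
\end{proof}

\subsection{Adding coboundaries}
For $\alpha\in\Delta$, write $y_\alpha=y(\alpha\circ\chi)$, a vector of $n$ functions on $\TT$ which vanish at $1$. Define
\[
D_\alpha=\sum_{i=1}^n y_{\alpha,i}\,\frac{\partial}{\partial v_{\alpha,i}} .
\]
This derivation generates the flow $v_\alpha\mapsto v_\alpha+\tau y_\alpha$ on $N$. By \eqref{eq:fox} and \eqref{eq:fN}, the flow commutes with $f_N$. Hence $D_\alpha$ commutes with $\sigma$.

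\begin{lemma}\label{lem:reduce}
If $\sigma$ has a non-constant eigenvector in $A$, then it has an eigenvector $s$ such that
\begin{enumerate}
\item $s$ is homogeneous of some multidegree $(d_\alpha)$, with $d=\sum d_\alpha>0$;
\item the eigenvalue of $s$ is rational;
\item $D_\alpha s=0$ for every $\alpha\in\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The non-zero multihomogeneous components of an eigenvector are eigenvectors. By Lemma~\ref{lem:zero}, a non-constant eigenvector therefore has a component $s_0$ satisfying (1).

Choose a finite-dimensional subspace $W\subset A_\Q$, of the same multidegree, with $s_0\in W\otimes\C$. The subspace $W'=\bigcap_{k\geq0}\sigma^{-k}W$ is $\sigma$-invariant, and it is non-zero because $s_0\in W'\otimes\C$. So $\sigma$ has an eigenvector in $W'\otimes E$ for some Galois number field $E$. The product of its Galois conjugates is non-zero, and is an eigenvector satisfying (1) and (2).

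Now apply operators $D_\alpha$, one at a time, as long as the result is non-zero. Each step lowers $d$ by one and preserves the eigenvalue, so we reach a multihomogeneous eigenvector $s$ satisfying (2) and (3). Suppose that $s\in A_0$. Then at least one step was taken, so $s$ lies in the image of some $D_\alpha$ and vanishes at $\chi=1$. This contradicts Lemma~\ref{lem:zero}.
\end{proof}

\begin{lemma}\label{lem:vanish}
Suppose that $s\in A$ is homogeneous of degree $d_\alpha$ in $v_\alpha$ and that $D_\alpha s=0$. Then, in the completed local ring of $\TT$ at $1$, every coefficient of $s$ lies in the ideal $(y_{\alpha,1},\dots,y_{\alpha,n})^{d_\alpha}$.
\end{lemma}

\begin{proof}
The functions $y_i=y_{\alpha,i}$ have independent differentials at $1$, so they extend to a system of formal coordinates $(y,u)$. Expand $s$ in monomials in $u$ and in the variables $v_\beta$ with $\beta\neq\alpha$, and then by degree in $y$. Each resulting coefficient is a polynomial $p(y,v_\alpha)$, homogeneous of some degree $m$ in $y$ and of degree $d_\alpha$ in $v_\alpha$. Since $D_\alpha$ respects this expansion, raising $m$ by one, we have $D_\alpha p=0$.

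Put $D'=\sum_i v_{\alpha,i}\,\partial/\partial y_i$. The operators $D_\alpha$, $D'$ and
\[
[D_\alpha,D']=\sum_i\Bigl(y_i\frac{\partial}{\partial y_i}-v_{\alpha,i}\frac{\partial}{\partial v_{\alpha,i}}\Bigr)
\]
define a finite-dimensional representation of $\mathfrak{sl}_2$ on the homogeneous polynomials of degree $m+d_\alpha$ in $(y,v_\alpha)$. If $p\neq0$, it is a highest weight vector of weight $m-d_\alpha$. Hence $m\geq d_\alpha$.
\end{proof}

\subsection{Restricting to an eigendirection}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Suppose the proposition fails, and let $s$ be as in Lemma~\ref{lem:reduce}, with $\sigma s=cs$. Choose $e\in\C^n\setminus\{0\}$ with $Me=\lambda_1e$. For $h\in\lt$ define
\[
\chi_h=\bigl(\exp(e_1h),\dots,\exp(e_nh)\bigr)\in\TT,
\qquad S(h,v)=s(\chi_h,v).
\]
Then $f(\chi_h)=\chi_{\lambda_1h}$.

We first check that $S\neq0$. A character $(\xi_1,\dots,\xi_n)\in\Lambda$ takes the value $\exp\bigl(\sum_ie_i\,\xi_i(h)\bigr)$ at $\chi_h$, where each $\xi_i$ is viewed as a linear form on $\lt$. The $e_i$ are linearly independent over $\Q$ by Lemma~\ref{lem:M}, so distinct characters give distinct linear forms $\sum_i e_i\xi_i$. Exponentials of distinct linear forms are linearly independent. Thus no non-zero coefficient of $s$ vanishes at every $\chi_h$.

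Let $q(h,v)\neq0$ be the lowest term in the Taylor expansion of $S$ in $h$, and let $a$ be its degree in $h$. We have
\[
y_{\alpha,i}(\chi_h)=\exp(e_i\alpha(h))-1,
\]
which is divisible by $\alpha(h)$. By Lemma~\ref{lem:vanish}, every coefficient of $S$, as a power series in $h$, is divisible by $\alpha(h)^{d_\alpha}$ for each $\alpha\in\Delta$. Distinct positive roots are non-proportional linear forms, so they are coprime. It follows that
\begin{equation}\label{eq:half}
a\ \geq\ \sum_{\alpha>0}\max(d_\alpha,d_{-\alpha})\ \geq\ d/2\ >\ 0 .
\end{equation}

Finally, the equation $\sigma s=cs$ restricts to
\[
S\bigl(\lambda_1h,\ (J(\alpha\circ\chi_h)v_\alpha)_\alpha\bigr)=c\,S(h,v).
\]
Since $J(\alpha\circ\chi_h)=M+O(h)$, the terms of degree $a$ in $h$ give
\[
\lambda_1^a\,q\bigl(h,(Mv_\alpha)_\alpha\bigr)=c\,q(h,v).
\]
Write each $v_\alpha$ in an eigenbasis of $M$ and consider a monomial occurring in $q$. We find integers $b_j\geq0$ with
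\[
c=\lambda_1^{a+b_1}\lambda_2^{b_2}\cdots\lambda_n^{b_n},
\qquad b_1+\dots+b_n=d .
\]
The $\lambda_j$ are algebraic units and $c$ is rational, so $c=\pm1$. By \eqref{eq:half}, $b_2+\dots+b_n\leq d\leq2(a+b_1)$. Squaring gives a relation \eqref{eq:res}, contrary to non-resonance.
\end{proof}

\section{Regular and analytic first integrals}\label{sec:integrals}

\begin{proposition}\label{prop:flat}
If $P$ is a smooth eigenfunction of $f$ on $U^n$, then $P-P(1)$ is flat along $\TT_c$.
\end{proposition}

\begin{proof}
Let $P\circ f=cP$. The point $1$ is fixed, so either $P(1)=0$ or $c=1$. In both cases $Q=P-P(1)$ satisfies $Q\circ f=cQ$. If $Q$ is not flat, its initial form is an eigenvector of $\sigma$ by \eqref{eq:natural}. By Lemma~\ref{lem:smooth} and Proposition~\ref{prop:key}, this form is a non-zero constant. Then $Q$ has order zero and $Q(1)\neq0$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
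Take $G$ to be the complexification of $U$. Let $P$ be real-analytic, and suppose that the iterates of $P-P(1)$ span a non-zero finite-dimensional space. This space is $f$-invariant, so it contains an eigenfunction $Q$, and $Q(1)=0$. By Proposition~\ref{prop:flat}, the Taylor series of $Q$ at $1$ vanishes. As $Q$ is analytic and $U^n$ is connected, $Q=0$, a contradiction.

A holomorphic function on $G^n$ is determined by its restriction to $U^n$, so the last statement follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
(1) By Theorem~\ref{thm:analytic}, every regular eigenfunction on $G^n$ is constant. The units of $G^n$ modulo scalars form the lattice $\Hom(G,\C^*)^n$, on which $f^*$ acts with eigenvalues among the $\lambda_i$. So Lemma~\ref{lem:divisor} gives the statement for $G^n$.

Rational functions on $X$ pull back to $G^n$. Suppose that $D\subset X$ is a periodic hypersurface. Since $X$ is normal, $D$ contains a smooth point of $X$, near which it is defined by one equation. The quotient map is surjective, so the preimage of $D$ has a component of codimension one. The union of these components is a periodic hypersurface of $G^n$, which is impossible.

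(2) Since $\Phi^{-1}$ is also non-resonant, it suffices to treat $k\geq0$. We may assume $P(1)=0$. Let $s=\ini(P)\in A_d$, so that $\sigma^ks=\ini(P\circ f^k)$.

Suppose that all frequencies $\xi$ of all $\sigma^ks$, $k\geq0$, satisfy $|\xi^+|<R_0$. The components $\xi^-$ are also bounded, by Lemma~\ref{lem:freq}(1), because $L$ contracts $E^-$. Hence the $\sigma^ks$ span a finite-dimensional $\sigma$-invariant subspace of $A_d$. All its elements vanish at the point $(1,0)\in N$, so it contains a non-constant eigenvector. This contradicts Proposition~\ref{prop:key}.

Thus some $\sigma^{k_0}s$ has a frequency with $|\xi^+|\geq R_0$. By Lemma~\ref{lem:freq}(2), for every $k\geq k_0$ the form $\sigma^ks$ has a frequency of norm at least $\nu^{k-k_0}R_0$.

It remains to compare frequencies with degrees. For a non-zero regular function $Q$, compute $\ini(Q)$ from \eqref{eq:curve} using the curve
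\begin{equation}\label{eq:gamma}
\gamma_{\chi,v}(t)(x_i)=\Bigl(\prod_{\alpha\in\Delta}\exp(t\,v_{\alpha,i}E_\alpha)\Bigr)\chi(x_i),
\end{equation}
with the roots in a fixed order. Its matrix entries are linear in those of the $\chi(x_i)$. So every frequency of $\ini(Q)$ is a sum of at most $\deg Q$ elements of a fixed finite subset of $\Lambda$. Taking $Q=P\circ f^k$ completes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

The first example satisfies our hypothesis. The others show that the assumptions on the rank, the eigenvalues and the group cannot simply be dropped.

\begin{example}[A lagged Fibonacci recurrence]\label{ex:fib}
Let $n\geq4$, and put $\Phi(x_i)=x_{i+1}$ for $i<n$ and $\Phi(x_n)=x_1x_2$. Then
\[
f(g_1,\dots,g_n)=(g_2,\dots,g_n,g_1g_2).
\]
The characteristic polynomial is $t^n-t-1$, which has Galois group $S_n$ \cite{Osada}. So $\Phi$ is non-resonant, as is its product with any automorphism acting trivially on homology. For almost every choice of initial terms in a compact connected Lie group, the sequence $g_{k+n}=g_kg_{k+1}$ therefore has no non-trivial polynomial relation holding among every $n$ consecutive terms. For $n=2$, by contrast, the trace of the commutator is a first integral on $\SL_2(\C)^2$.
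\end{example}

\begin{example}[An atoroidal loxodromic with a first integral]\label{ex:three}
Let $n=3$ and
\[
\Phi(x_1)=x_2,\qquad\Phi(x_2)=x_3,\qquad\Phi(x_3)=x_3x_1x_3 .
\]
The characteristic polynomial $t^3-2t^2-1$ is irreducible with discriminant $-59$, so its Galois group is $S_3$. By Lemma~\ref{lem:criteria}(3), $\Phi$ is fully irreducible.

It is also atoroidal. A fully irreducible automorphism with a periodic non-trivial conjugacy class is induced by a homeomorphism of a compact surface with one boundary component \cite[Theorem 4.1]{BH}. In odd rank the surface is non-orientable, so its boundary is non-zero in rational homology and gives an eigenvalue $\pm1$. There is no such eigenvalue here.

Nevertheless, the function
\[
P(a,b,c)=\tr(abc)-\tr(acb)
\]
is a first integral on $\SL_2(\C)^3$. Indeed, $P$ is an alternating trilinear form on $2\times2$ matrices, and it vanishes when an argument is scalar. For $a,c\in\SL_2(\C)$, the Cayley--Hamilton theorem gives
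\[
cac=\tr(ac)\,c-a^{-1}=a+\tr(ac)\,c-\tr(a)I .
\]
Hence $P(b,c,cac)=P(b,c,a)=P(a,b,c)$. The function $P$ is conjugation invariant, and it is non-constant because $\SL_2(\C)$ spans the matrix algebra and $P(I,I,I)=0$. The same computation applies to every automorphism $x_i\mapsto x_jx_ix_j$ of this free group. The relevant resonance is $\lambda_1\lambda_2\lambda_3=1$.
\end{example}

\begin{example}[Geometric automorphisms]
Let $n=2g$. Every matrix in $\mathrm{Sp}_{2g}(\Z)$ is induced by a homeomorphism of the orientable surface of genus $g$ with one boundary component, and the trace of the boundary is then a first integral. The characteristic polynomial can be irreducible. So irreducibility alone is insufficient in even rank; the relevant resonance is $\lambda\cdot\lambda^{-1}=1$.
\end{example}

\begin{example}[The additive group]
For $G=(\C,+)$, the map $f$ is the linear map $M$. If $\ell_1,\dots,\ell_n$ are coordinates that diagonalize $M$, then $(\ell_1\cdots\ell_n)^2$ is a first integral. So the theorems do not extend to all connected algebraic groups. For the same reason, the derivative of $f$ at the trivial representation has invariant polynomials for every non-trivial $G$. This is why we linearize along the whole torus $\TT$.
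\end{example}

\section{Dense orbits and centralizers}\label{sec:dense}

Every connected reductive group over an algebraically closed field of characteristic zero comes from a split group over $\Q$. We may therefore take $G$, $T$ and the $E_\alpha$ to be defined over $\Q$, and with them $f$, $N$ and $f_N$. We continue to assume that $\Phi$ is non-resonant.

\begin{lemma}\label{lem:Ndense}
Some point $(\chi,v)\in N(\Qbar)$ has Zariski dense forward orbit under $f_N$.
\end{lemma}

\begin{proof}
For both $\TT$ and $N$, the Picard group is trivial and the units modulo scalars form the lattice $\Lambda$. By Proposition~\ref{prop:key} and Lemma~\ref{lem:divisor}, neither $f|_\TT$ nor $f_N$ has a non-constant rational first integral. Apply Theorem~\ref{thm:known}(1) to $f|_\TT$, and then Theorem~\ref{thm:known}(2) to the skew product \eqref{eq:fN}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
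Let $(\chi,v)$ be as in Lemma~\ref{lem:Ndense}, and let $\gamma=\gamma_{\chi,v}$ be the curve \eqref{eq:gamma}. It is polynomial in $t$, with coefficients in $\Qbar$. Let $t\in K$ be transcendental over $\Qbar$. We show that $\gamma(t)$ has dense forward orbit.

Suppose that a non-zero regular function vanishes on this orbit. The orbit consists of $\Qbar(t)$-points, so by linear algebra we may take the function to be defined over $\Qbar(t)$. After clearing denominators, it is a non-empty finite sum $\sum_j t^jP_j$, where the $P_j$ are non-zero regular functions over $\Qbar$. Let $d_j$ be the order of $P_j$, let $m=\min_j(j+d_j)$, and put
\[
s=\sum_{j+d_j=m}\ini(P_j).
\]
The summands have different degrees in $v$, so $s\neq0$.

For each $k\geq0$, the curve $f^k\circ\gamma$ has initial point and normal velocity given by $f_N^k(\chi,v)$. By \eqref{eq:curve}, the coefficient of $t^m$ in the polynomial
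\[
\sum_jt^jP_j\bigl(f^k(\gamma(t))\bigr)
\]
is $s(f_N^k(\chi,v))$. This polynomial is zero because $t$ is transcendental. Thus $s$ vanishes on a dense subset of $N$, a contradiction.

For the last statement, take $K=\C$ and let $G$ be the complexification of $U$. Let $Z_r\subset G^n$ be the set of points whose forward orbit lies in the zero set of a non-zero function of degree at most $r$. This is a linear dependence condition, so $Z_r$ is Zariski closed. It is proper by the first statement. Since $U^n$ is connected and Zariski dense in $G^n$, each $Z_r\cap U^n$ has Haar measure zero, and so does their union.
\end{proof}

We close with two consequences of the absence of invariant hypersurfaces.

\begin{cor}
Let $\Phi$ be non-resonant.
\begin{enumerate}
\item Every birational transformation of $G^n$ or of $X$ that commutes with a non-zero power of $f$ is an automorphism.
\item Every $f$-invariant semialgebraic subset of $U^n$ has Haar measure $0$ or $1$.
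\end{enumerate}
\end{cor}

\begin{proof}
For (1), both varieties are normal and affine. The locus where a rational self-map fails to be regular is thus a finite union of polar divisors, so it is empty or a hypersurface. If the map commutes with a power of $f$, this locus is invariant under that power, and so it is empty by Theorem~\ref{thm:alg}. The same applies to the inverse map.

For (2), the boundary of the set is invariant and semialgebraic, of positive codimension in $U^n$. Its Zariski closure in $G^n$ is invariant and proper, so it has codimension at least two by Theorem~\ref{thm:alg}. Hence the boundary has real codimension at least two. Its complement in $U^n$ is therefore connected and of full measure, and the given set either contains this complement or is disjoint from it.
\end{proof}

\begin{thebibliography}{KKLV89}

\bibitem[AC08]{AC} E.~Amerik and F.~Campana, \emph{Fibrations m\'eromorphes sur certaines vari\'et\'es \`a fibr\'e canonique trivial}, Pure Appl. Math. Q. \textbf{4} (2008).

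\bibitem[AG26]{AG} N.~Avni and T.~Gelander, \emph{Nielsen orbits and invariant measures in compact Lie groups}, arXiv:2612.18938.

\bibitem[BF14]{BF} M.~Bestvina and M.~Feighn, \emph{Hyperbolicity of the complex of free factors}, Adv. Math. \textbf{256} (2014).

\bibitem[BH92]{BH} M.~Bestvina and M.~Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. (2) \textbf{135} (1992).

\bibitem[Bri00]{Brinkmann} P.~Brinkmann, \emph{Hyperbolic automorphisms of free groups}, Geom. Funct. Anal. \textbf{10} (2000).

\bibitem[Bro98]{Brown} R.~J. Brown, \emph{Anosov mapping class actions on the $\mathrm{SU}(2)$-representation variety of a punctured torus}, Ergodic Theory Dynam. Systems \textbf{18} (1998).

\bibitem[CB88]{CB} A.~Casson and S.~Bleiler, \emph{Automorphisms of surfaces after Nielsen and Thurston}, Cambridge University Press, 1988.

\bibitem[CDM26]{CDM} S.~Cantat, C.~Dupont and F.~Martin-Baillon, \emph{Rigidity of the dynamics of $\Aut(F_n)$ on representations into a compact group}, arXiv:2603.09456.

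\bibitem[CR08]{CR} G.~Casale and J.~Roques, \emph{Dynamics of rational symplectic mappings and difference Galois theory}, Int. Math. Res. Not. (2008).

\bibitem[Gel08]{Gelander} T.~Gelander, \emph{On deformations of $F_n$ in compact Lie groups}, Israel J. Math. \textbf{167} (2008).

\bibitem[Gol06]{GoldmanSurvey} W.~Goldman, \emph{Mapping class group dynamics on surface group representations}, in Problems on mapping class groups and related topics, Proc. Sympos. Pure Math. 74, 2006.

\bibitem[Gol07]{Goldman} W.~Goldman, \emph{An ergodic action of the outer automorphism group of a free group}, Geom. Funct. Anal. \textbf{17} (2007).

\bibitem[GS19]{GS} D.~Ghioca and M.~Satriano, \emph{Density of orbits of dominant regular self-maps of semiabelian varieties}, Trans. Amer. Math. Soc. \textbf{371} (2019).

\bibitem[GW17]{GW} R.~Gupta and D.~Wigglesworth, \emph{Loxodromic elements in the cyclic splitting complex and their centralizers}, arXiv preprint, 2017.

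\bibitem[GX18]{GX} D.~Ghioca and J.~Xie, \emph{Algebraic dynamics of skew-linear self-maps}, Proc. Amer. Math. Soc. \textbf{146} (2018).

\bibitem[HM19]{HM} M.~Handel and L.~Mosher, \emph{The free splitting complex of a free group, II: Loxodromic outer automorphisms}, Trans. Amer. Math. Soc. \textbf{372} (2019).

\bibitem[JKZ13]{JKZ} F.~Jouve, E.~Kowalski and D.~Zywina, \emph{Splitting fields of characteristic polynomials of random elements in arithmetic groups}, Israel J. Math. \textbf{193} (2013).

\bibitem[KKLV89]{KKLV} F.~Knop, H.~Kraft, D.~Luna and T.~Vust, \emph{Local properties of algebraic group actions}, in Algebraische Transformationsgruppen und Invariantentheorie, DMV Sem. 13, Birkh\"auser, 1989.

\bibitem[KKV89]{KKV} F.~Knop, H.~Kraft and T.~Vust, \emph{The Picard group of a $G$-variety}, in the same volume.

\bibitem[MS14]{MS} A.~Medvedev and T.~Scanlon, \emph{Invariant varieties for polynomial dynamical systems}, Ann. of Math. (2) \textbf{179} (2014).

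\bibitem[Osa87]{Osada} H.~Osada, \emph{The Galois groups of the polynomials $X^n+aX^l+b$}, J. Number Theory \textbf{25} (1987).

\bibitem[PR14]{PR} G.~Prasad and A.~Rapinchuk, \emph{Generic elements in Zariski-dense subgroups and isospectral locally symmetric spaces}, in Thin groups and superstrong approximation, MSRI Publ. 61, 2014.

\bibitem[Riv08]{Rivin} I.~Rivin, \emph{Walks on groups, counting reducible matrices, polynomials, and surface and free group automorphisms}, Duke Math. J. \textbf{142} (2008).

\bibitem[Zig82]{Ziglin} S.~L. Ziglin, \emph{Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics. I}, Funct. Anal. Appl. \textbf{16} (1982).

\end{thebibliography}

\end{document}
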